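\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\varnothing}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\defn}[1]{\textbf{#1}}

\title{The Erd\H{o}s--S\'os bound at the connectivity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a bounded degree tree with $k$ edges, and let $G$ be any graph with $n$ vertices and $(k-1)n/2+m$ edges, where $m>0$. We prove that keeping each edge of $G$ with probability $p\ge(1+\eps)\log k/k$ leaves a copy of $T$ with probability at least $1-(1-p)^m-o(1)$. Both the bound on $p$ and the bound on the probability are asymptotically best possible.
\end{abstract}

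\section{Introduction}

The \defn{random subgraph} $G_p$ of a graph $G$ is obtained by keeping every edge of $G$ independently with probability $p$. For $G=K_n$ this is the binomial random graph $G(n,p)$, which becomes connected at $p=\log n/n$, as shown by Erd\H{o}s and R\'enyi~\cite{ER}. Alon, Krivelevich and Michaeli~\cite{AKM} exhibited explicit spanning trees that $G(n,p)$ contains with high probability (\whp) as soon as $np-\log n\to\infty$, and asked which other trees appear at this point.

A tree with $k$ edges spans $K_{k+1}$, but the clique is only the smallest of the graphs that are dense enough to contain it. The Erd\H{o}s--S\'os conjecture asserts that every $n$-vertex graph with more than $(k-1)n/2$ edges contains every such tree. One may therefore ask whether the connectivity threshold of $K_{k+1}$ is enough for the tree to survive in \emph{each} of these graphs, however large or irregular it is. We show that for bounded degree trees it is, unless all the edges in excess of the Erd\H{o}s--S\'os bound are likely to be deleted.

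\begin{theorem}\label{thm:main}
For every $\Delta$ and $\eps>0$ the following holds for all large enough $k$. Let $T$ be a tree with $k$ edges and maximum degree at most $\Delta$, and let $G$ be a graph with $n$ vertices and $(k-1)n/2+m$ edges, where $m>0$. If $(1+\eps)\log k/k\le p\le 1$, then
\[
  \pr(G_p\text{ contains }T)\ \ge\ 1-(1-p)^m-\eps .
\]
\end{theorem}

In particular, at $p=(1+\eps)\log k/k$ the tree appears \whp{} in every graph of average degree at least $k-1+\eps$. The theorem is tight in two respects, for every $T$. If $G=K_{k+1}$ and $p\le(1-\eps)\log k/k$, then $m=(k+1)/2$, yet $G_p$ \whp{} has an isolated vertex. If $G$ consists of disjoint copies of $K_k$ and $m$ further edges, then every copy of $T$ uses one of these edges, so $G_p$ fails to contain $T$ with probability at least $(1-p)^m$.

Both examples are built from cliques. Our second result shows that this is unavoidable.

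\begin{theorem}\label{thm:stab}
Fix $\Delta$ and $\eps>0$, and let $T$ be a tree with $k$ edges and maximum degree at most $\Delta$. Let $G$ have average degree greater than $k-1$, and no subgraph with at most $(1+\eps)k$ vertices and minimum degree at least $(1-\eps)k$. If $p\ge\eps\log k/k$, then $G_p$ contains $T$ \whp{} as $k\to\infty$.
\end{theorem}

\subsection{Discussion}

\paragraph{Complete hosts}
Hefetz, Krivelevich and Szab\'o~\cite{HKS} embedded bounded degree spanning trees in $G(n,(1+\eps)\log n/n)$ when they have linearly many leaves or a bare path of linear length. Montgomery~\cite{Mon} embedded all of them at $p=C(\Delta)\log n/n$, and Cohen Antonir, Lichev and Zhukovskii~\cite{CLZ} made the constant independent of $\Delta$. Very recently, Chen and Zhang~\cite{CZ} proved the conjecture of Alon, Krivelevich and Sudakov on spanning trees in spectral expanders. We use their theorem once, for hosts that are nearly complete, and it does the main work in the case $G=K_{k+1}$. Our contribution is the passage to arbitrary hosts at the exact Erd\H{o}s--S\'os density. Theorem~\ref{thm:stab} does not depend on~\cite{CZ}.

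\paragraph{Other hosts}
Krivelevich, Lee and Sudakov~\cite{KLS} proved that if $G$ has \emph{minimum} degree $k$ and $p\ge(1+\eps)\log k/k$, then $G_p$ \whp{} has a path with $k$ edges. Glebov, Naves and Sudakov~\cite{GNS} found the precise threshold for a cycle of length at least $k+1$ in that setting. Pham, Sah, Sawhney and Simkin~\cite{PSSS} found bounded degree spanning trees at $p=C\log n/n$ in hosts of minimum degree $(1/2+\eps)n$. Under an \emph{average} degree condition, the results we know concern subgraphs that are smaller than the average degree by a constant factor: see Christoph, M\"uyesser and Wigderson~\cite{CMW} for cycles, and Mirabi~\cite{Mir} for trees in dense hosts. We are not aware of an earlier result at the exact density, even when $T$ is a path.

\paragraph{The Erd\H{o}s--S\'os conjecture}
With $p=1$, Theorem~\ref{thm:main} gives the conjecture for large trees of bounded degree. This is due to Pokrovskiy~\cite{Pok}, following the dense case by Besomi, Pavez-Sign\'e and Stein~\cite{BPS}. We understand that a proof for all trees has been announced in 2026. We do not use any of these results, since a single copy of $T$ in $G$ is destroyed by the random deletion. We do, however, take from~\cite{BPS,Pok} the overall plan of passing to a dense subgraph and then separating two extremal configurations.

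\paragraph{What remains open}
Our proof needs $\Delta$ to be fixed. It also does not reach the window $kp=\log k+O(\log\log k)$ studied in~\cite{AKM}, where the answer depends on the leaves of $T$.

\subsection{Proof outline}

We pass to a minimal subgraph of average degree greater than $k-1$. If it has no subgraph on $O(k)$ vertices of average degree close to $k$, then small sets expand. We then embed $T$ in boundedly many phases, and in each phase we first steer the growing branches away from the vertices already used. If there is such a subgraph, then the regularity lemma gives either plenty of room for $T$, or an almost complete graph on about $k$ vertices, or an almost complete bipartite graph with one side of size about $k/2$.

In the two extremal cases every vertex counts. An edge leaving a near-clique is enough to embed $T$ if it survives, and this accounts for the term $(1-p)^m$. A near-clique that no edge leaves is large enough, and its random subgraph contains a regular expander on $k+1$ vertices. In the bipartite case the small side may be too small. We make up the deficit with small subgraphs found elsewhere in $G_p$, place them at random in $T$, and finish with a spread embedding.

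\paragraph{Organisation of the paper}
Section~\ref{sec:prem} collects the quoted tools, and Section~\ref{sec:trees} proves two lemmas on trees. In Section~\ref{sec:red} we reduce both theorems to three lemmas, which are proved in Sections~\ref{sec:room}, \ref{sec:clique} and~\ref{sec:bip}.

\section{Preliminaries}\label{sec:prem}

\subsection{Notation}

Logarithms are natural unless a base is shown. We fix $\Delta\ge2$ and $0<\eps\le1$, take a constant $\zeta>0$ that is small enough in terms of them, and set $\delta=\zeta^2/100$. All asymptotic statements refer to $k\to\infty$ and are uniform in $G$ and $T$.

Throughout, $T$ is a rooted tree with $k$ edges and maximum degree at most $\Delta$, and its colour classes have sizes $k_1\le k_2$. We write $T(v)$ for the subtree formed by $v$ and its descendants, and $|F|$ for the number of vertices of a graph $F$. In a host graph, $d(x,S)$ is the number of neighbours of $x$ in $S$, $e(S)$ is the number of edges inside $S$, and $e(S,S')=\sum_{x\in S}d(x,S')$. We often use that $G_p$ can be coupled to contain $b$ independent copies of $G_{p/b}$.

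\subsection{Probabilistic bounds}

We use the Chernoff bounds~\cite{JLR}. For a binomial variable $X$ with mean $\mu$, and for $0<\alpha<1$ and $j>0$,
\[
 \pr(X\le\alpha\mu)\le e^{-\mu(1-\alpha+\alpha\log\alpha)},\qquad \pr(X\ge j)\le(e\mu/j)^j .
\]
In particular, $\pr(X<L)\le e^{-(1-o(1))\mu}$ if $L$ is fixed and $\mu\to\infty$. Also, a sum of independent bounded nonnegative variables with mean $O(k\log k)$ deviates from its mean by $\Omega(k\log k)$ with probability $e^{-\Omega(k\log k)}$.

A random set $\mathcal A$ is \defn{$q$-spread} if $\pr(S\subseteq\mathcal A)\le q^{|S|}$ for every set $S$.

\begin{theorem}[Frankston, Kahn, Narayanan and Park~\cite{FKNP}]\label{thm:fknp}
There is an absolute constant $K$ with the following property. Let $\mathcal A$ be a $q$-spread random set of at most $k$ edges of $G$. If $p\ge Kq\log k$, then \whp{} $G_p$ contains a set in the support of $\mathcal A$.
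\end{theorem}

\subsection{Expanders and regularity}

For a regular graph $H$, let $\lambda(H)$ be the largest absolute value of an eigenvalue other than the top one.

\begin{theorem}[Chen and Zhang~\cite{CZ}]\label{thm:cz}
For every $\Delta$ there is $C$ such that every large enough $D$-regular graph $H$ with $\lambda(H)\le D/C$ contains every tree with $|H|$ vertices and maximum degree at most $\Delta$.
\end{theorem}

\begin{lemma}[Bilu and Linial~\cite{BL}]\label{lem:bl}
Let $H$ be $D$-regular and let $0<\alpha<1$. If
\[
 \bigl|e(S,S')-D|S||S'|/|H|\bigr|\le\alpha D\sqrt{|S||S'|}
\]
for all disjoint $S,S'$, then $\lambda(H)=O\bigl(\alpha(1+\log(1/\alpha))D\bigr)$.
\end{lemma}

\begin{lemma}[Szemer\'edi; see~\cite{KS}]\label{lem:reg}
For every $\xi>0$ there is $t_0$ such that the following holds for all $\rho>0$. Every graph on a large enough number $n'$ of vertices has a subgraph $G'$ that misses at most $\xi n'$ vertices and at most $(\rho+3\xi)n'^2$ edges, and whose vertices are partitioned into at most $t_0$ independent \defn{clusters} of equal size. Each pair of clusters is either empty in $G'$, or $\xi$-regular of density at least $\rho$.
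\end{lemma}

\section{Trees and random subgraphs}\label{sec:trees}

Each colour class of a subtree of $T$ with $j$ edges has at least $j/\Delta$ vertices. If $2\le x<|T|$, then walking down from the root, always into a largest branch, we find a non-root vertex $v$ with
\begin{equation}\label{eq:branch}
 x/(2\Delta)\le|T(v)|\le x .
\end{equation}
A vertex of a subtree containing the root is \defn{open} if it has a child outside that subtree.

\begin{lemma}\label{lem:chain}
For every $r\ge1$ and $0<\beta<1$ there is $B$ such that, for large $k$, the tree $T$ has subtrees $T_0\subseteq T_1\subseteq\dots\subseteq T_b=T$, with $b\le B$ and $T_0$ consisting of the root, for which the following holds for every $i<b$:
\begin{enumerate}
\item $|T_{i+1}|-|T_i|\le\beta k$;
\item $T_i$ has at most $B$ open vertices;
\item $T_{i+1}$ contains every vertex at distance at most $r$ from $T_i$.
\end{enumerate}
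\end{lemma}

\begin{proof}
Use~\eqref{eq:branch} with $x=\beta k/2$ to cut off branches until at most $x$ vertices remain. Let $P_1$ be the remainder, and let $P_2,\dots,P_b$ be the branches in reverse order of removal. Then $b$ is bounded, and each $P_1\cup\dots\cup P_i$ spans a subtree. Let $T_{i+1}$ be spanned by $P_{i+1}$ and the vertices at distance at most $r$ from $T_i$. If $e_i$ edges leave $T_i$, then $e_{i+1}\le\Delta^re_i+b$, so all the $e_i$ are bounded. Finally, $|T_{i+1}|-|T_i|\le\beta k/2+\Delta^re_i\le\beta k$.
\end{proof}

Given such a chain, let $F_i$ be the forest formed by the edges of $T_{i+1}$ that are not in $T_i$, rooted at the open vertices of $T_i$. The open vertices of $T_{i+1}$ have depth at least $r$ in $F_i$.

The next lemma says that a greedy embedding with linearly many spare choices at each step can be carried out in $G_p$. The host may have any number of vertices.

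\begin{lemma}\label{lem:greedy}
Fix $B$ and $\gamma,c>0$, and let $p\ge c\log k/k$. Let $F$ be a rooted forest with at most $k+1$ vertices, at most $B$ roots and maximum degree at most $\Delta$. Let sets $C_v\subseteq V(G)$ be given for $v\in V(F)$, those of the roots being distinct singletons. Let $n_v$ be the number of non-roots $w$ with $C_w\cap C_v\ne\es$. Suppose that whenever $v$ is a child of $u$ and $x\in C_u$,
\[
 d(x,C_v)\ge\begin{cases}\gamma k&\text{if $u$ is a root,}\\ n_v+\gamma k&\text{otherwise.}\end{cases}
\]
Then \whp{} there is an embedding $\phi$ of $F$ in $G_p$ with $\phi(v)\in C_v$ for all $v$.
\end{lemma}

\begin{proof}
Take each of the two orientations of each edge of $G$ independently with probability $p/2$. The underlying graph can be coupled to lie in $G_p$. Let $L=\lceil10/(c\gamma)\rceil$.

We process the roots first. We then process the other vertices in depth-first order, visiting siblings in increasing order of their numbers of descendants. When $u$ is processed it has a \emph{reserved} set $R_u\subseteq C_u$; for the roots, $R_u=C_u$ is reserved at the start. Call a host vertex \emph{free} if it is not reserved and has not been tested.

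To process $u$, test the vertices $x\in R_u$ one at a time, by exposing the arcs leaving $x$. The test succeeds if $x$ has at least $L\Delta$ free out-neighbours in $C_v$ for every child $v$ of $u$. At the first success, set $\phi(u)=x$, reserve disjoint sets $R_v\subseteq C_v$ of $L$ such out-neighbours, and release the untested part of $R_u$. Abort if all of $R_u$ fails, or if more than $\gamma k/4$ tests have failed in total.

Apart from the roots and their children, only the current vertex and the later siblings of it and of its ancestors hold reserved sets. A vertex with a later sibling has at most half as many descendants as its parent. Hence $O(\log k)$ host vertices are reserved at any time. So, at each test, $x$ has at least $\gamma k/2$ free neighbours in each relevant $C_v$, and the arcs leaving $x$ have not been exposed before. Given the past, the test therefore fails with probability at most $k^{-c\gamma/5}$.

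It follows that \whp{} no root fails. For any other $u$, all of $R_u$ fails with probability at most $k^{-2}$. The expected number of failed tests is at most $L(k+1)k^{-c\gamma/5}=o(k)$. Thus \whp{} we do not abort.
\end{proof}

\section{Reduction to three cases}\label{sec:red}

Call a graph \defn{critical} if its average degree exceeds $k-1$, while that of every proper induced subgraph does not. Every graph of average degree greater than $k-1$ has a critical subgraph. In a critical graph,
\begin{equation}\label{eq:crit}
 \text{every nonempty vertex set $X$ meets more than $(k-1)|X|/2$ edges.}
\end{equation}
In particular, the minimum degree is at least $\lceil k/2\rceil$. We need three further definitions.

\begin{itemize}
\item A \defn{near-clique} is a set $U$ with $(1-\zeta)k\le|U|\le(1+\zeta)k$ and $d(x,U)\ge|U|-\zeta k$ for all $x\in U$.
\item A \defn{near-biclique} is a pair of disjoint sets $A,Y$ with $\bigl||A|-k/2\bigr|\le\zeta k$ and $|Y|\ge k/\zeta$, such that $d(a,Y)\ge(1-\zeta)|Y|$ for all $a\in A$, and $d(y,A)\ge|A|-\zeta k$ for all $y\in Y$.
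\item An edge $xy$ is an \defn{outlet} if there are disjoint sets $U$ and $O$, spanning subgraphs of minimum degree at least $(1-2\zeta)k$ and $k/5$ respectively, such that $y\in O$, $x\notin O$ and $d(x,U)\ge k/4$.
\end{itemize}

\begin{lemma}\label{lem:room}
If $G$ is critical and has neither a near-clique nor a near-biclique, and $p\ge\eps\log k/k$, then $G_p$ \whp{} contains $T$.
\end{lemma}

\begin{lemma}\label{lem:clique}
If $G$ is critical and has a near-clique but no outlet, and $p\ge(1+\eps)\log k/k$, then $G_p$ \whp{} contains $T$.
\end{lemma}

\begin{lemma}\label{lem:bip}
If $G$ is critical and has a near-biclique, and $p\ge\eps\log k/k$, then $G_p$ \whp{} contains $T$.
\end{lemma}

Theorem~\ref{thm:stab} follows by applying Lemma~\ref{lem:room} or Lemma~\ref{lem:bip} to a critical subgraph of $G$, which by assumption has no near-clique.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
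Suppose first that $G$ has fewer than $m$ outlets. After deleting them, the average degree still exceeds $k-1$. Take a critical subgraph of what remains. It has no outlet, since an outlet of a subgraph is an outlet of $G$. One of the three lemmas applies, so $G_p$ \whp{} contains $T$.

Now suppose that $G$ has at least $m$ outlets. Put $\eta=\eps/2$ and $p_2=\eta\log k/k$, and write $G_p=G_{p_1}\cup G_{p_2}$, where $(1-p_1)(1-p_2)=1-p$. As $1-p_2\ge1-\eta p\ge(1-p)^\eta$, the probability that $G_{p_1}$ contains no outlet of $G$ is at most
\[
 (1-p_1)^m\le(1-p)^{m(1-\eta)}\le(1-p)^m+\eta .
\]
Suppose that it contains an outlet $xy$, with sets $U$ and $O$. By~\eqref{eq:branch} there is a vertex $v$, with parent $u$, such that $k/(20\Delta)\le|T(v)|\le k/10$. Root the forest $T-uv$ at $u$ and $v$, and put $C_u=\{x\}$ and $C_v=\{y\}$. Put $C_w=O$ for the other vertices of $T(v)$, and $C_w=U$ for all remaining vertices. Lemma~\ref{lem:greedy} applies with $\gamma=1/(40\Delta)$. So $G_{p_2}$ \whp{} extends $xy$ to a copy of $T$.
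\end{proof}

\section{Hosts with room to spare}\label{sec:room}

In this section we prove Lemma~\ref{lem:room}. Let $G$ be critical, let $V=V(G)$, and let $p\ge\eps\log k/k$. Call a set $X$ \defn{dense} if $|X|\le8k/\delta$ and $e(X)>(1-\delta)k|X|/2$.

\subsection{No dense set}

The following argument adapts expander pruning (see, e.g.,~\cite{SW}).

\begin{lemma}\label{lem:sparse}
If $G$ has no dense set, then $G_p$ \whp{} contains $T$.
\end{lemma}

\begin{proof}
Let $\gamma=\delta/4$. Call $K\subseteq V$ \emph{expanding} if $e(X,K\sm X)\ge\gamma k|X|$ for every $X\subseteq K$ with $|X|\le4k/\delta$. By~\eqref{eq:crit} and the assumption, $V$ is expanding.

Suppose that $|U|\le k+1$, and that $Z$ satisfies
\begin{equation}\label{eq:prune}
 |Z|\le3k/\delta\qquad\text{and}\qquad e\bigl(Z,V\sm(U\cup Z)\bigr)\le\gamma k|Z| .
\end{equation}
If $V\sm(U\cup Z)$ is not expanding, add a violating set $X$ to $Z$. The second inequality in~\eqref{eq:prune} is preserved, and now $|U\cup Z|\le8k/\delta$. By~\eqref{eq:crit},
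\[
 \frac{(k-1)|Z|}2\le e(U\cup Z)+\gamma k|Z|\le\frac{(1-\delta)k(|Z|+k+1)}2+\frac{\delta k|Z|}4 ,
\]
so the first inequality is preserved too. We can therefore enlarge $Z$, keeping~\eqref{eq:prune}, until $V\sm(U\cup Z)$ is expanding. Note that~\eqref{eq:prune} also remains true when $U$ grows.

Apply Lemma~\ref{lem:chain} with $r=\lceil8/(\gamma\delta)\rceil$ and $\beta=\gamma/8$. We embed $T_0,T_1,\dots$ in turn, using a fresh copy of $G_{p/B}$ in each phase. Start with $Z=\es$ and $K_{-1}=V$, and map the root anywhere. Once $T_i$ is embedded, with image $U_i$, enlarge $Z$ as above to get an expanding set $K_i=V\sm(U_i\cup Z)$. Then $K_i\subseteq K_{i-1}$ and $|V\sm K_i|\le4k/\delta$. We maintain that the open vertices of $T_i$ are mapped into $K_{i-1}$.

Put $L_0=K_i$ and $L_{j+1}=\{x\in K_{i-1}:d(x,L_j)\ge\gamma k/2\}$. Every $x\in K_i$ has $d(x,K_i)\ge\gamma k$, so $L_0\subseteq L_1\subseteq\cdots$. Suppose that $K_{i-1}\sm L_{j+1}$ is nonempty. Since $K_{i-1}$ is expanding, some vertex of this set has at least $\gamma k$ neighbours in $L_{j+1}$, and hence $|L_{j+1}\sm L_j|>\gamma k/2$. By the choice of $r$, it follows that $L_r=K_{i-1}$.

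For a vertex $v$ of depth $j\ge1$ in $F_i$, set $C_v=L_{\max\{r-j,0\}}\sm U_i$. The roots of $F_i$ keep their images, which lie in $L_r$. The set $K_{i-1}$ meets $U_i$ in at most $\beta k$ vertices. Hence each candidate for the parent of $v$ has at least $3\gamma k/8\ge n_v+\gamma k/4$ neighbours in $C_v$. By Lemma~\ref{lem:greedy}, the embedding \whp{} extends to $T_{i+1}$. The open vertices of $T_{i+1}$ are mapped into $L_0=K_i$, as required. There are at most $B$ phases, so \whp{} all of them succeed.
\end{proof}

\subsection{A dense set}

Now let $X$ be dense, so $|X|\ge(1-\delta)k$. Apply Lemma~\ref{lem:reg} to $G[X]$ with $\rho=\delta^2/50$ and $\xi=\rho\delta/(16\Delta)$. At most $\delta k|X|/2$ edges are lost, so $G'$ has average degree at least $(1-2\delta)k$. The clusters have size $\ell\ge k/(2t_0)$.

Restrict $G'$ to a minimal family of clusters $V_1,\dots,V_t$ on which the average degree is at least $(1-2\delta)k$. Let $R$ be the graph on $[t]$ whose edges are the nonempty pairs. By minimality, $R$ is connected and each cluster meets at least $(1/2-\delta)k\ell$ edges of $G'$. Hence
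\begin{equation}\label{eq:mindeg}
 \text{$R$ has minimum degree at least $(1/2-\delta)k/\ell$.}
\end{equation}

Form the graph on $[t]\times\{1,2\}$ in which $(i,1)$ and $(j,2)$ are adjacent when $ij\in E(R)$. If $R$ is not bipartite, this graph is connected, and we call it $\widetilde R$. If $R$ is bipartite, with classes $P,Q$ where $|P|\le|Q|$, let $\widetilde R$ be its component on $(P\times\{1\})\cup(Q\times\{2\})$. A \defn{plan} is a random edge $f$ of $\widetilde R$ such that
\[
 k_1\pr\bigl((i,1)\in f\bigr)+k_2\pr\bigl((i,2)\in f\bigr)\le(1-\delta)\ell\qquad\text{for all }i\in[t].
\]

\begin{lemma}\label{lem:plan}
If there is a plan, then $G_p$ \whp{} contains $T$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain} with $r=1$ and with $\beta$ small in terms of $\delta$ and $t_0$. Take independent copies $f_0,f_1,\dots$ of the plan. We define a homomorphism from $T$ to $\widetilde R$ that sends the class of size $k_j$ into $[t]\times\{j\}$. Map the root to any vertex of the correct kind. In $F_i$, move each child one step closer to the edge $f_i$ than its parent, and alternate along $f_i$ once it is reached. Let $h(v)\in[t]$ be the first coordinate of the image of $v$.

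All but $O(1)$ vertices of $T$ are sent to the edge $f_i$ of their own phase. So, up to an additive $O(1)$, each $|h^{-1}(j)|$ is a sum of independent variables in $[0,\beta k]$ with total mean at most $(1-\delta)\ell$. By Chebyshev's inequality, this sum exceeds $(1-3\delta/4)\ell$ with probability at most $16\beta k/(\delta^2\ell)<1/t_0$. We may thus fix $h$ with $|h^{-1}(j)|\le(1-\delta/2)\ell$ for all $j$.

We embed the $T_i$ in turn, with $v$ going into $V_{h(v)}$, using a fresh copy of $G_{p/B}$ in each phase. At least $\delta\ell/2$ vertices of each cluster are always unused. At the start of the phase that embeds $v$, let $C_v$ consist of the unused vertices of $V_{h(v)}$ that have at least $\rho\delta\ell/4$ unused neighbours in $V_{h(w)}$ for every child $w$ of $v$ in $T$. The root of $T$ is chosen by the same rule. By regularity, at most $\Delta\xi\ell$ unused vertices of $V_{h(v)}$ lie outside $C_v$.

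The parent of $v$ is embedded in the same phase or in the previous one. Therefore each candidate for it, or its image if it is already embedded, has at least $\rho\delta\ell/4-\beta k-\Delta\xi\ell\ge n_v+\rho\delta\ell/8$ neighbours in $C_v$. Lemma~\ref{lem:greedy} applies in each phase.
\end{proof}

\begin{lemma}\label{lem:noplan}
If there is no plan, then $G$ has a near-clique or a near-biclique.
\end{lemma}

\begin{proof}
We first show that either $t\ell\le(1+2\delta)k$, or $R$ has a vertex cover of size at most $(1/2+6\delta)k/\ell$.

Suppose that $R$ is not bipartite. A fractional matching of total weight $\nu$, normalised and with its edges oriented uniformly at random, is a plan if $(k+1)/(2\nu)\le(1-\delta)\ell$. So by duality $R$ has a fractional vertex cover of weight at most $(1/2+\delta)k/\ell$, and we may take its values in $\{0,1/2,1\}$. If no value is $0$, then $t\ell\le(1+2\delta)k$. Otherwise, by~\eqref{eq:mindeg}, at least $(1/2-\delta)k/\ell$ vertices have value $1$. The support is then a vertex cover of size at most $(1/2+3\delta)k/\ell$.

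Suppose that $R$ is bipartite. Give capacity $(1-\delta)\ell/k_1$ to each vertex of $P$, and $(1-\delta)\ell/k_2$ to each vertex of $Q$. A flow of value $1$ from $P$ to $Q$ would be a plan. By the max-flow min-cut theorem, $R$ has a vertex cover $P'\cup Q'$, with $P'\subseteq P$ and $Q'\subseteq Q$, such that
\[
 |P'|\ell/k_1+|Q'|\ell/k_2<1/(1-\delta).
\]
Since $k_2\le k+1-k/\Delta$, we have $|Q'|\ell<(1-2\delta)k\le|Q|\ell$. Some vertex of $Q$ therefore has all its neighbours in $P'$. By~\eqref{eq:mindeg} and $k_1\le(k+1)/2$, we get $|P'|\ell/k_1\ge1-3\delta$. Hence $|Q'|\ell\le5\delta k$, while $|P'|\ell\le(1/2+\delta)k$. This proves the assertion.

If $t\ell\le(1+2\delta)k$, then at most $5\delta k^2$ ordered pairs of vertices of $G'$ are non-adjacent. Deleting the at most $\zeta k/2$ vertices with more than $\zeta k/10$ non-neighbours leaves a near-clique.

Otherwise, let $A_0$ be the union of the clusters in the cover, and $Y_0$ the union of the other clusters. Write $a=|A_0|\le(1/2+6\delta)k$ and $y=|Y_0|$. Then
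\[
 a^2/2+ay\ \ge\ a^2/2+e(A_0,Y_0)\ \ge\ (1/2-\delta)k(a+y).
\]
This gives $\bigl(a-(1/2-\delta)k\bigr)y\ge ak/5$, so $a>(1/2-\delta)k$ and $y\ge k/(77\delta)$. It also gives $e(A_0,Y_0)\ge(1/2-\delta)ky$, so at most $7\delta ky$ pairs between $A_0$ and $Y_0$ are non-adjacent. Delete the vertices of $A_0$ with more than $\zeta y/10$ non-neighbours in $Y_0$, and the vertices of $Y_0$ with more than $\zeta k/10$ non-neighbours in $A_0$. This removes at most $0.7\zeta k$ and $0.7\zeta y$ vertices respectively, and leaves a near-biclique.
\end{proof}

Lemmas~\ref{lem:sparse}, \ref{lem:plan} and~\ref{lem:noplan} together prove Lemma~\ref{lem:room}.\qed

\section{Near-cliques}\label{sec:clique}

In this section we prove Lemma~\ref{lem:clique}. Let $G$ be critical with no outlet, and let $U$ be a near-clique. By monotonicity we may take $p=(1+\eps)\log k/k$. Call a vertex $x$ \defn{low} if $d(x,U)<(1-\eps/4)k$. No vertex of $U$ is low.

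\begin{lemma}\label{lem:W}
There is a set $W\supseteq U$ with $|W|=k+1+t\le(1+3\zeta)k$ for some $t\ge0$, such that $d(x,U)\ge k/4$ for all $x\in W$, and $W$ has at most $(t+1)/\zeta$ low vertices.
\end{lemma}

\begin{proof}
Let $W$ be the set of all $x$ with $d(x,U)\ge k/4$. If $|W|>(1+3\zeta)k$, shrink it to size $\lfloor(1+3\zeta)k\rfloor$, keeping $U$. Then $|W|\le(t+1)/\zeta$, and we are done.

Otherwise, every vertex outside $W$ has at least $k/2-k/4-4\zeta k\ge k/5$ neighbours outside $W$. An edge leaving $W$ would be an outlet, so there is none. By~\eqref{eq:crit}, $e(W)>(k-1)|W|/2$. Thus $|W|=k+1+t$ with $t\ge0$, and $W$ spans fewer than $|W|(t+1)/2$ non-edges. Each low vertex lies in at least $\eps k/5$ of them, so there are at most $6(t+1)/\eps$ low vertices.
\end{proof}

\begin{lemma}\label{lem:props}
There is $c=c(\eps)\in(0,1/100]$ such that, for every fixed $\sigma>0$, \whp{} $G_p$ has an induced subgraph $\Gamma$ on $k+1$ vertices with the following properties:
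\begin{description}
\item[(P1)] all degrees lie between $100c\log k$ and $10\log k$;
\item[(P2)] $e_\Gamma(S,S')=p|S||S'|\pm O(\zeta k\log k)$ for all $S,S'$, with an absolute implied constant;
\item[(P3)] $e_\Gamma(S)\le10\sigma|S|\log k$ whenever $|S|\le\sigma k$.
\end{description}
The same $\Gamma$ can be taken for any fixed number of values of $\sigma$.
\end{lemma}

\begin{proof}
Fix $U_0\subseteq U$ of size $\lceil(1-\zeta)k\rceil$. Call $x\in W$ \emph{bad} if it has fewer than $100c\log k$ neighbours in $U_0$ in $G_p$. The expected number of such neighbours is at least $(1+\eps/3)\log k$ if $x$ is not low, and at least $(\log k)/5$ in any case. For small $c$, the probability that $x$ is bad is at most $k^{-1-\eps/4}$ and $k^{-1/10}$, respectively. So \whp{} only low vertices are bad, and by Markov's inequality \whp{} at most $t$ of them are. Let $\Gamma$ be induced on $k+1$ vertices of $W$ that are not bad and include $U_0$. This gives the lower bound in (P1).

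The remaining bounds hold \whp{} in all of $G_p[W]$. The upper bound in (P1) follows from the Chernoff bound. Only $O(\zeta k^2)$ pairs in $W$ are non-adjacent in $G$, so (P2) follows from the Chernoff bound and a union bound over $4^{|W|}$ pairs of sets. Finally, (P3) fails with probability at most
\[
 \sum_{1\le s\le\sigma k}\left[\frac{2ek}{s}\left(\frac{es}{10\sigma k}\right)^{10\sigma\log k}\right]^s=o(1).\qedhere
\]
\end{proof}

Choose $0<\alpha<1$ so small, in terms of $\Delta$, that the conclusion of Lemma~\ref{lem:bl} implies the eigenvalue hypothesis of Theorem~\ref{thm:cz}. Set
\[
 \sigma_1=c\alpha^2/20,\qquad \eta=\alpha^2\sigma_1/10,\qquad \sigma_2=c\eta/20,\qquad D=\lfloor c\log k\rfloor .
\]
The first three do not depend on $\zeta$, so we may assume that $\zeta$ is much smaller than all of them. Take $\Gamma$ from Lemma~\ref{lem:props}, with (P3) for both $\sigma_1$ and $\sigma_2$. By Theorem~\ref{thm:cz}, the next lemma completes the proof of Lemma~\ref{lem:clique}.

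\begin{lemma}
The graph $\Gamma$ has a spanning $2D$-regular subgraph $H$ that satisfies the hypothesis of Lemma~\ref{lem:bl}.
\end{lemma}

\begin{proof}
Put $q=(1-1.2\eta)D/(k+1)$. Independently for each edge of $\Gamma$, orient it uniformly at random, and colour it red with probability $2q/p\le0.02$ and blue otherwise. Write $\mathrm{red}(S,S')$ and $\mathrm{blue}(S,S')$ for the numbers of arcs of each colour from $S$ to $S'$.

By (P1), a given vertex has blue in-degree or out-degree below $20c\log k$ with probability $k^{-\Omega(1)}$. Each of these events is independent of all but $10\log k$ of the others. By the Local Lemma~\cite{AS}, none of them occurs with probability at least $2^{-k-1}$. By (P2) and the Chernoff bound, with probability $1-e^{-\Omega(k\log k)}$ all $S,S'$ satisfy
\begin{equation}\label{eq:colours}
\begin{aligned}
 \mathrm{red}(S,S')&=q|S||S'|\pm O(\zeta k\log k),\\
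 \mathrm{blue}(S,S')&\ge0.4p|S||S'|-O(\zeta k\log k).
\end{aligned}
\end{equation}
Fix an outcome with all these properties.

Let $Z$ be the set of vertices of red out-degree greater than $(1-\eta)D$. By~\eqref{eq:colours} with $S=Z$ and $S'=V(\Gamma)$, only $O(\zeta\eta^{-1}k\log k)$ red arcs start in $Z$. Delete them, and do the same for in-degrees. Let $f^+(x)$ and $f^-(x)$ be the amounts by which the remaining red out-degree and in-degree of $x$ fall short of $D$. Then $\eta D\le f^\pm(x)\le D$, and the sums of $f^+$ and of $f^-$ over all vertices have a common value $\Phi\le1.5\eta Dk$.

We claim that some set of blue arcs has out-degrees $f^+$ and in-degrees $f^-$. If not, then by the max-flow min-cut theorem there are $S,S'$ with
\[
 f^+(S)+f^-(S')>\Phi+\mathrm{blue}(S,S').
\]
By symmetry assume that $|S|\le|S'|$. Let $S''$ be the complement of $S'$. Then $D|S|>\eta D|S''|+\mathrm{blue}(S,S')$, so
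\[
 |S''|\le|S|/\eta\qquad\text{and}\qquad\mathrm{blue}(S,S')<D|S| .
\]
Moreover $|S'|\ge k/5$, since otherwise the complements of $S$ and $S'$ would give $\Phi>1.6\eta Dk$. If $|S|\le\eta\sigma_2k/2$, then by (P3) the set $S\cup S''$ spans at most $c|S|\log k$ edges, and so $\mathrm{blue}(S,S')\ge19c|S|\log k$. If $|S|$ is larger, then~\eqref{eq:colours} gives $\mathrm{blue}(S,S')\ge0.07|S|\log k$. Both are contradictions, which proves the claim.

Let $H$ consist of the remaining red edges and these $\Phi$ blue edges. It is a simple $2D$-regular graph. Let $S,S'$ be disjoint with $|S|\le|S'|$, and put $E=2D|S||S'|/(k+1)$. We need $|e_H(S,S')-E|\le2\alpha D\sqrt{|S||S'|}$.

If $|S|\le\alpha^2|S'|$, this holds because both terms lie in $[0,2D|S|]$. Otherwise it suffices to bound the difference by $2\alpha^2D|S'|$. If $|S'|\le\sigma_1k/2$, then both terms are at most $2\alpha^2D|S'|$, by (P3). If $|S'|>\sigma_1k/2$, apply~\eqref{eq:colours} to the red arcs in both directions, and allow for the deleted and the added arcs. The difference is then at most $10\eta Dk\le2\alpha^2D|S'|$.
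\end{proof}

\section{Near-bicliques}\label{sec:bip}

In this section we prove Lemma~\ref{lem:bip}. Let $G$ be critical with a near-biclique $(A,Y)$. Let $Y^*\supseteq Y$ be the set of vertices $y\notin A$ with $d(y,A)\ge k/4$, and let
\[
 s_0=\max\{0,\lceil k/2\rceil-|A|\}\le2\zeta k .
\]
This bounds the number of vertices that $A$ may lack for holding a colour class of $T$. Let $N$ be a constant that is large in terms of $\Delta$ and $\eps$. We may assume that $\zeta$ is small in terms of $N$.

A \defn{star menu} is a star with centre outside $A$ and $N\Delta$ leaves in $Y^*$, the leaves being split into $N$ groups of size $\Delta$. An \defn{edge menu} is a matching of $N$ edges inside $Y^*$. The $N$ groups, or the $N$ edges, are the \defn{options} of the menu. The next lemma shows that one star menu, or two edge menus, can replace a vertex of $A$. Spread embeddings were used to obtain robust theorems in~\cite{PSSS}; here the choice among the options makes the constant in the spread as small as we like.

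\begin{lemma}\label{lem:menus}
Let $0\le s\le s_0$, and let $Q\subseteq G$ be a vertex-disjoint union of $s_0-s$ star menus and $2s$ edge menus. If $p\ge\eps\log k/(3k)$, then $Q\cup G_p$ \whp{} contains $T$.
\end{lemma}

\begin{proof}
Greedily choose a set $\Lambda$ of at least $k/\Delta^8$ non-root vertices of $T$ at pairwise distance at least $8$. Assign to the menus distinct \emph{sites} in $\Lambda$, uniformly at random. There are at most $4\zeta k\le|\Lambda|/2$ menus.

\medskip\noindent\emph{The vertices that go to $A$.}
Go through the sites of the edge menus in order of decreasing depth, cutting off a branch of the current tree at each. For a vertex $w$, let $b(w)$ be the number of vertices of its current branch at even distance from $w$, minus the number at odd distance. At a site $v$ we have $b(v)=1-\sum_wb(w)$, summed over the children of $v$. So $v$ or one of its children is a vertex $w$ with $b(w)\ge1$. Cut the edge above $w$.

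Let $I_0$ consist of the vertices at odd distance from $w$ in each of these $2s$ branches, together with a smallest colour class of the part that remains. The top vertex of a branch is never in $I_0$, so $I_0$ is independent. Also
\[
 |I_0|\le\lfloor(k+1-2s)/2\rfloor=\lceil k/2\rceil-s ,
\]
and every edge that misses $I_0$ is one of the cut edges.

For the site of each star menu, the site itself or one of its neighbours lies in $I_0$. Remove one such vertex from $I_0$, and call the resulting set $I$. Then $|I|\le\lceil k/2\rceil-s_0\le|A|$.

The components of $T-I$ are single vertices and \emph{special} components. There is one special star for each star menu, and at most one special edge for each edge menu. Each special component lies within distance $2$ of its site. Hence each vertex of $I$ has at most one neighbour that lies in a special component.

\medskip\noindent\emph{A random embedding in $G$.}
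We define $\phi$ in four steps.
\begin{enumerate}
\item Choose an option of each menu, uniformly and independently. Map each special component onto the chosen edge, or onto the centre and some leaves of the chosen group.
\item One at a time, map each vertex of $I$ that has a neighbour in a special component to a uniformly random unused vertex of $A$ adjacent to the image of that neighbour. There are at most $4\Delta^2\zeta k$ such vertices, so each has at least $k/5$ choices.
\item Map the rest of $I$ by a uniformly random injection into the unused part of $A$, which has size at least $k/3$.
\item One at a time, map each single vertex of $T-I$ to a uniformly random unused vertex of $Y\sm V(Q)$ adjacent to the images of all its neighbours. There are at least $(1-\Delta\zeta)|Y|-2k\ge k/(2\zeta)$ choices.
\end{enumerate}
Let $\mathcal A$ be the image of the set of edges that meet $I$. All other edges of $T$ are mapped into $Q$. By Theorem~\ref{thm:fknp} and the choice of $N$, it suffices to show that $\mathcal A$ is $q$-spread with $q=36\Delta^{12}N^{-1/\Delta^2}/k$.

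\medskip\noindent\emph{The spread.}
Let $S$ be a nonempty set with $\pr(S\subseteq\mathcal A)>0$. Contracting each menu to a single node turns $S$ into a forest with $|S|$ edges, because special components are connected and $T$ is a tree. Say that this forest has $a$ nodes in $A$ and $b$ other nodes, none of them isolated, and hence $j=a+b-|S|$ components. Each edge has exactly one end in $A$, and each of the $b$ other nodes has degree at most $\Delta^2$. Therefore $a,b,j\le|S|$ and $b\ge|S|/\Delta^2$.

If $S\subseteq\mathcal A$, record the site of each menu node and the preimage of each other node. Adjacent nodes have records at distance at most $3$ in $T$. So there are at most $(k+1)^j\Delta^{4|S|}$ possible records. Fix one of them.

The set $S$ determines the option of each menu node. Hence each menu node contributes a factor of at most $2/(|\Lambda|N)\le2\Delta^8/(Nk)$ to the probability of the record. Each node placed in step 2 contributes at most $5/k$. Any $i$ prescribed values in step 3 are taken with probability at most $(3e/k)^i\le(9/k)^i$. Each node placed in step 4 contributes at most $2\zeta/k\le2\Delta^8/(Nk)$. All these bounds hold conditionally on the earlier choices. Thus
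\[
 \pr(S\subseteq\mathcal A)\le(2k)^j\Delta^{4|S|}\left(\frac9k\right)^a\left(\frac{2\Delta^8}{Nk}\right)^b\le q^{|S|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bip}]
If $k_1\le(1/2-3\zeta)k$, then Lemma~\ref{lem:greedy} embeds $T$ with its smaller class in $A$ and its larger class in $Y$. So assume that both classes have at most $(1/2+3\zeta)k+1$ vertices. We use three independent copies of $G_{p/3}$, and keep the last one for Lemma~\ref{lem:menus}.

Put $L=10/\eps$. Let $H_1$ be a largest possible set of at most $s_0$ vertices $x\notin A$ with $d(x,Y)\ge Lk$, and let $s=s_0-|H_1|$. Let $H_2$ be the set of vertices $x\notin A\cup H_1$ with $d(x,Y^*)\ge k/10$.

We first note how to find star menus. Suppose we are given at most $4\zeta k$ prospective centres in $H_1\cup H_2$, and at most $8N\zeta k$ other vertices to avoid. For each centre in turn, expose its edges in $G_{p/3}$ to $Y^*$, leaving out the prospective centres, the vertices to avoid, and the leaves chosen so far. Fewer than $k/20$ vertices are left out. So we find $N\Delta$ leaves with probability at least $1-k^{-2}$ for a centre in $H_1$, and with probability $1-o(1)$ for a centre in $H_2$. Hence \whp{} all the given centres in $H_1$, and at least half of those in $H_2$, receive disjoint star menus.

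If $|H_2|\ge2s$, which includes the case $s=0$, this gives $s_0$ star menus, and Lemma~\ref{lem:menus} finishes the proof. So assume that $|H_2|<2s$. Then $s\ge1$, and every vertex outside $A\cup H_1$ has fewer than $Lk$ neighbours in $Y$. Put
\[
 J=Y^*\sm(H_1\cup H_2),\qquad O=V(G)\sm(A\cup H_1\cup H_2\cup Y^*).
\]
The graph $G[J]$ has maximum degree less than $k/10$. The graph $G[O]$, if nonempty, has minimum degree at least $k/2-k/4-k/10-4\zeta k\ge k/10$.

The minimum degree of $G$ is at least $\lceil k/2\rceil=|A|+|H_1|+s$. So each of the at least $|Y|/2$ vertices of $Y\cap J$ has at least $s$ neighbours outside $A\cup H_1$. At most $2sLk\le s|Y|/4$ of the resulting ordered pairs end in $H_2$, and the others end in $O$ or in $J$. Therefore either $e(Y,O)\ge k$, or $e(J)\ge s|Y|/10\ge sk/(10\zeta)$.

\medskip\noindent\emph{Case 1: $e(Y,O)\ge k$.}
The first copy of $G_{p/3}$ \whp{} has an edge $yz$ with $y\in Y$ and $z\in O$. By~\eqref{eq:branch}, choose $v$, with parent $u$, such that $k/(40\Delta)\le|T(v)|\le k/20$. Each colour class has at least $k/(50\Delta^2)$ vertices in $T(v)$, and hence at most $(1/2-3\zeta)k$ vertices outside it. Root $T-uv$ at $u$ and $v$, and map these to $y$ and $z$. By Lemma~\ref{lem:greedy}, in the second copy we can \whp{} embed $T(v)$ in $O$, the rest of the class of $u$ in $Y$, and the rest of the other class in $A$. This gives a copy of $T$.

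\medskip\noindent\emph{Case 2: $e(J)\ge sk/(10\zeta)$.}
Build a matching in the first copy of $G_{p/3}$ greedily, by exposing edges of $G[J]$ that are disjoint from the current matching, until it has $2sN$ edges. A smaller matching meets fewer than $sNk$ edges of $G[J]$. So we can make $sk$ exposures unless we finish earlier, and \whp{} a binomial variable with parameters $sk$ and $p/3$ is at least $2sN$. This gives $2s$ edge menus. In the second copy, \whp{} the $s_0-s$ vertices of $H_1$ receive disjoint star menus that avoid the matching. Lemma~\ref{lem:menus} now completes the proof.
\end{proof}

This concludes the proofs of Theorems~\ref{thm:main} and~\ref{thm:stab}.

\begin{thebibliography}{99}\small

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{AKM} Y. Alon, M. Krivelevich and P. Michaeli, Spanning trees at the connectivity threshold, arXiv:2010.15519.

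\bibitem{BPS} G. Besomi, M. Pavez-Sign\'e and M. Stein, On the Erd\H{o}s--S\'os conjecture for trees with bounded degree, \emph{Combin. Probab. Comput.} 30 (2021), 741--761.

\bibitem{BL} Y. Bilu and N. Linial, Lifts, discrepancy and nearly optimal spectral gap, \emph{Combinatorica} 26 (2006), 495--519.

\bibitem{CZ} Z. Chen and X.-D. Zhang, On the Alon--Krivelevich--Sudakov conjecture for spanning trees, arXiv:2612.32737.

\bibitem{CMW} M. Christoph, A. M\"uyesser and Y. Wigderson, Robustness and hyperstability for the Erd\H{o}s--Gallai theorem, preprint, 2026.

\bibitem{CLZ} A. Cohen Antonir, L. Lichev and M. Zhukovskii, Universality in random graphs via optimal linking systems: trees and beyond, arXiv:2608.06358.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, On random graphs I, \emph{Publ. Math. Debrecen} 6 (1959), 290--297.

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021), 475--495.

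\bibitem{GNS} R. Glebov, H. Naves and B. Sudakov, The threshold probability for long cycles, \emph{Combin. Probab. Comput.} 26 (2017), 208--247.

\bibitem{HKS} D. Hefetz, M. Krivelevich and T. Szab\'o, Sharp threshold for the appearance of certain spanning trees in random graphs, \emph{Random Structures Algorithms} 41 (2012), 391--412.

\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol. 2, 1996, 295--352.

\bibitem{KLS} M. Krivelevich, C. Lee and B. Sudakov, Long paths and cycles in random subgraphs of graphs with large minimum degree, \emph{Random Structures Algorithms} 46 (2015), 320--345.

\bibitem{Mir} M. Mirabi, Resilient forest universality in percolated dense graphs, arXiv:2609.27927.

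\bibitem{Mon} R. Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} 356 (2019), 106793.

\bibitem{PSSS} H. T. Pham, A. Sah, M. Sawhney and M. Simkin, A toolkit for robust thresholds, arXiv:2210.03064.

\bibitem{Pok} A. Pokrovskiy, Hyperstability in the Erd\H{o}s--S\'os conjecture, arXiv:2409.15191.

\bibitem{SW} T. Saranurak and D. Wang, Expander decomposition and pruning: faster, stronger, and simpler, in \emph{Proc. SODA 2019}, 2616--2635.

\end{thebibliography}

\end{document}
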